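\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{Planar Graphs Are Nonrepetitively 576-Colourable:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is \emph{nonrepetitive} if no path carries a sequence of
colours of the form $ww$. Dujmovi\'c, Esperet, Joret, Walczak and Wood (2020)
proved that 768 colours suffice for every planar graph, by combining the planar
product structure theorem with a colouring theorem for graphs of bounded
treewidth. We give a short direct proof that uses neither theorem and needs only
576 colours. It assumes only elementary facts about plane graphs and Thue's
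theorem on square-free words.
\end{abstract}

\section{Introduction}
\label{Introduction}

Let $\phi$ be a colouring of the vertices of a graph $G$. A path
$v_1,\dots,v_{2k}$ is \emph{repetitive} if $\phi(v_i)=\phi(v_{i+k})$ whenever
$1\leq i\leq k$, and $\phi$ is \emph{nonrepetitive} if $G$ has no such path. The
least number of colours in a nonrepetitive colouring of $G$ is its
\emph{nonrepetitive chromatic number} $\pi(G)$.

The subject goes back to Thue~\cite{Thue}, whose square-free words show that
three colours are enough for paths. Alon, Grytczuk, Ha{\l}uszczak and
Riordan~\cite{AGHR} took up the problem for general graphs. They bounded $\pi$ in
terms of the maximum degree, and asked whether it is bounded on planar graphs.
Bounds in terms of treewidth followed~\cite{BV,KP}, as did a logarithmic bound for
planar graphs~\cite{DFJW}; see Wood's survey~\cite{Wood} for much more.

Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{DEJWW} answered the question by
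proving that $\pi(G)\leq768$ for every planar graph $G$.\footnote{The
preprint~\cite{Preprint} also approaches this constant through product structure,
and to our recollection announces a smaller value. We have not verified that
claim, and later work such as~\cite{HJMW} still quotes 768. The extensions
in~\cite{DEJWW} to surfaces and excluded minors are not treated here.} This paper
gives a simpler proof of their theorem, with a better constant.

\begin{theorem}
\label{Main}
If\/ $G$ is planar, then\/ $\pi(G)\leq576$.
\end{theorem}

The earlier proof has three stages. First, the product structure theorem of
Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} cuts $G$
recursively into \emph{tripods}, each made of three paths of a breadth-first search
tree, and shows that the quotient has treewidth at most~$3$. Second, the quotient
is coloured by induction on treewidth, using chordal completions and
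shadow-complete layerings. Third, a strengthened form of nonrepetitiveness carries
this colouring through a strong product.

We keep only the cutting step. Removing a tripod leaves three regions, numbered
$1,2,3$. We label each tripod by three counters, which record how often the
recursion entered a region of each number on its way to that tripod. With the right
bookkeeping for the boundaries of regions, these counters replace the quotient
graph, the tree-decomposition, the induction on treewidth and the product. The
colouring is then a single formula. One of the three paths of each tripod turns out
not to need the third counter, which accounts for the smaller constant.

Several ingredients are borrowed. Finding a tripod by Sperner's argument is due
to~\cite{DJMMUW}, building on Pilipczuk and Siebertz~\cite{PS}.
Lemma~\ref{Word}, and the idea of restricting a repetitive path to its lowest
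layer, are due to K\"undgen and Pelsmajer~\cite{KP}; our counters do the job of the
nested layerings in~\cite{KP,DEJWW}. That each region misses one path of the tripod
has been exploited for queue layouts~\cite{BGR,Pupyrev}, and reserving a separate
palette for some vertices is familiar from the pathwidth bound in~\cite{DJKW}. Our
contribution is the counter labelling and its analysis.

Section~\ref{Tools} proves the tools that we need, concerning words, regions and
tripods. Theorem~\ref{Main} is proved in Section~\ref{Planar}.

\section{Tools}
\label{Tools}

Graphs are finite and simple, and $\N=\{0,1,2,\dots\}$.

\subsection{Square-Free Words}

A word is \emph{square-free} if it has no nonempty block of consecutive letters of
the form $ww$. Thue~\cite{Thue} proved that there is an infinite square-free word
on three letters. We include a proof of the following known consequence.

\begin{lemma}[\cite{KP}]
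\label{Word}
There is a function\/ $t\colon\N\to\{1,2,3,4\}$ with the following property. If
consecutive terms of a sequence\/ $x_1,\dots,x_k,y_1,\dots,y_k$ in\/ $\N$ differ by
at most\/ $1$, and\/ $t(x_i)=t(y_i)$ for all\/ $i$, then\/ $x_i=y_i$ for all\/ $i$.
\end{lemma}

\begin{proof}
Take an infinite square-free word on $\{1,2,3\}$ and insert a $4$ after every
second letter. In the resulting word $t$, any three consecutive letters are
distinct. Also, $t$ is square-free, since deleting the $4$s from a square would
leave a square in the original word.

As three consecutive letters are distinct, the letters $t(x_1),\dots,t(x_k)$
determine when the sequence $(x_i)$ pauses and when it reverses direction. The
sequence $(y_i)$ reads the same letters, so it pauses and reverses at the same
times. Hence $y_i=\varepsilon x_i+d$ for all $i$, where $\varepsilon=\pm1$ and $d$
are fixed; take $\varepsilon=1$ if $(x_i)$ is constant. The sets
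$I=\{x_1,\dots,x_k\}$ and $J=\{y_1,\dots,y_k\}$ are intervals of integers, and so
is $I\cup J$, because $|x_k-y_1|\leq1$. Moreover, $t(n)=t(\varepsilon n+d)$ for
$n\in I$.

If $\varepsilon=-1$, then $t$ spells a palindrome of length at least $2$ on
$I\cup J$, and its middle two or three letters are not distinct. If
$\varepsilon=1$ and $d\neq0$, then $|I|\geq|d|$, so $t$ contains a square of length
$2|d|$. Both are impossible, so $\varepsilon=1$ and $d=0$.
\end{proof}

\subsection{Regions}
\label{Regions}

Fix a connected planar graph $G$ and a vertex $r$. The \emph{depth} $\lambda(v)$ of
a vertex $v$ is its distance from $r$. For each $v\neq r$, choose a neighbour of
depth $\lambda(v)-1$ as its \emph{parent}. A \emph{vertical path} is a possibly
empty sequence of vertices, each followed by its parent. Its vertices have distinct
depths, and we identify it with its vertex set.

A \emph{region} is a tuple $(C;A_1,A_2,A_3)$ of pairwise disjoint, possibly empty
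subsets of $V(G)$, with $r\notin C$, that satisfies two conditions.
\begin{itemize}
\item[(R1)] Every neighbour of a vertex of $C$ lies in $C\cup A_1\cup A_2\cup A_3$.
\item[(R2)] Add a new triangle $a_1a_2a_3$ to $G[C]$, and join each $a_s$ to the
vertices of $C$ that have a neighbour in $A_s$. The resulting graph has a plane
drawing whose outer face is bounded by $a_1a_2a_3$.
\end{itemize}
We call $C$ the \emph{interior} and $A_1,A_2,A_3$ the \emph{sides}. Any face of a
plane graph can be made the outer face, so in (R2) it is enough that $a_1a_2a_3$
bounds some face. For example, drawing a small triangle at $r$ shows that
$(V(G)\setminus\{r\};\{r\},\emptyset,\emptyset)$ is a region.

\begin{lemma}
\label{Merge}
If\/ $(C;A_1,A_2,A_3)$ is a region, then so are\/
$(C;A_1,A_2\cup A_3,\emptyset)$ and\/
$(C;A_1\cup A_2\cup A_3,\emptyset,\emptyset)$.
\end{lemma}

\begin{proof}
For the first, contract $a_2a_3$ and discard parallel edges. Then draw a new vertex
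beside the edge $a_1a_2$, adjacent only to its ends, to form a triangular face. For
the second, permute the sides and repeat.
\end{proof}

\subsection{Tripods}

The next lemma is a form of the tripod step of~\cite{DJMMUW}. We prove it by
contracting the tripod, which avoids any analysis of boundary cycles.

\begin{lemma}
\label{Split}
Let\/ $(C;A_1,A_2,A_3)$ be a region with\/ $C\neq\emptyset$. Then\/ $C$ is a
disjoint union of vertical paths\/ $Y_1,Y_2,Y_3$ and sets\/ $C_1,C_2,C_3$, such
that\/ $Y:=Y_1\cup Y_2\cup Y_3$ is nonempty and the following are regions:
\begin{align*}
R_1&:=(C_1;\ A_2\cup A_3\cup Y,\ \emptyset,\ \emptyset),\\
R_2&:=(C_2;\ A_1,\ A_3\cup Y,\ \emptyset),\\
R_3&:=(C_3;\ A_1,\ A_2,\ Y_1\cup Y_2).
\end{align*}
\end{lemma}

\begin{proof}
Add edges to the drawing in (R2) to obtain a plane triangulation $\Gamma$ with
outer face $a_1a_2a_3$. Starting at $v\in C$ and repeatedly moving to the parent,
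we eventually leave $C$, since $r\notin C$. By (R1), the first vertex reached
outside $C$ lies in some $A_s$. Call $s$ the \emph{type} of $v$, and give $a_s$
type~$s$.

A face with all three types has exactly one edge joining types $1$ and $2$, and any
other face has zero or two. Each edge lies on two faces, so the number of faces
with all three types is even. The outer face is one of them. Hence there is an
inner face $v_1v_2v_3$ in which each $v_s$ has type $s$. Let $Y_s$ be the maximal
vertical path in $C$ starting at $v_s$, with $Y_s=\emptyset$ if $v_s=a_s$. The
vertices of $Y_s$ have type $s$, so $Y_1,Y_2,Y_3$ are disjoint, and $Y_s$ followed
by $a_s$ is a path in $\Gamma$ from $v_s$ to $a_s$. Since $C\neq\emptyset$, the
triangle $a_1a_2a_3$ does not bound an inner face, so $Y\neq\emptyset$.

Place a new vertex $f$ in the face $v_1v_2v_3$ and join it to $v_1,v_2,v_3$.
Contract $Y_1\cup Y_2$ into $f$ and contract $Y_3$ into $a_3$. Discard loops and
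parallel edges, keeping the outer triangle. Now $a_1,a_2,a_3,f$ form a plane $K_4$,
and these four vertices represent the sets
\[
A_1,\qquad A_2,\qquad A_3\cup Y_3,\qquad Y_1\cup Y_2
\]
respectively: a vertex of $C\setminus Y$ with a neighbour in one of these sets is
adjacent to its representative. Let $C_s$ consist of the vertices of $C\setminus Y$
in the inner face of this $K_4$ that is not incident with $a_s$. The three
triangles, with the parts of the drawing inside them, show that
\[
(C_1;A_2,A_3\cup Y_3,Y_1\cup Y_2),\qquad
(C_2;A_1,A_3\cup Y_3,Y_1\cup Y_2),\qquad
(C_3;A_1,A_2,Y_1\cup Y_2)
\]
are regions. Apply Lemma~\ref{Merge} to the first two.
\end{proof}

\section{Planar Graphs}
\label{Planar}

We now prove Theorem~\ref{Main}. Components can be coloured separately, so assume
that $G$ is connected and use the notation of Section~\ref{Regions}.

\subsection{The Colouring}

We split regions recursively, giving each region a \emph{counter}
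$p=(p_1,p_2,p_3)\in\N^3$. Along the way, each vertex $v$ receives a label
$\mu(v)=(\mu_1(v),\mu_2(v),\mu_3(v))$ and a \emph{leg number}
$\ell(v)\in\{1,2,3\}$. Let $e_1,e_2,e_3$ be the standard unit vectors.

Set $\mu(r):=(0,0,0)$ and $\ell(r):=1$, and start from the region
$(V(G)\setminus\{r\};\{r\},\emptyset,\emptyset)$ with counter $(1,1,1)$. Whenever a
region with counter $p$ has nonempty interior, split it by Lemma~\ref{Split}. For
each $s\in\{1,2,3\}$,
\[
\text{set $\mu(v):=p$ and $\ell(v):=s$ for all $v\in Y_s$, and give $R_s$ the
counter $p+e_s$.}
\]
Since $Y\neq\emptyset$, the process ends, having labelled each vertex exactly once.

Every region $(C;A_1,A_2,A_3)$ of the recursion, with counter $p$, has the
following properties. Vectors are compared coordinatewise.
\begin{itemize}
\item[(I1)] We have $\mu\geq p$ on $C$. If the region is split, then
$\mu\geq p+e_s$ on $C_s$.
\item[(I2)] On $A_s$ we have $\mu_s=p_s-1$, and $\mu_i=p_i$ for all $i<s$. On $A_3$
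we also have $\ell\neq3$.
\end{itemize}
Property (I1) holds because counters only increase. Property (I2) holds at the
start. It passes to $R_1$ because $\mu_1=p_1$ on $A_2\cup A_3\cup Y$. It passes to
$R_2$ because $(\mu_1,\mu_2)=(p_1,p_2)$ on $A_3\cup Y$, and to $R_3$ because
$\mu=p$ and $\ell\neq3$ on $Y_1\cup Y_2$. The sides that stay in place involve only
coordinates of the counter that do not change.

With $t$ as in Lemma~\ref{Word}, define
\[
\phi(v):=
\begin{cases}
\bigl(\ell(v),\,t(\lambda(v)),\,t(\mu_1(v)),\,t(\mu_2(v)),\,t(\mu_3(v))\bigr)
  &\text{if }\ell(v)\in\{1,2\},\\[2pt]
\bigl(\ell(v),\,t(\lambda(v)),\,t(\mu_1(v)),\,t(\mu_2(v))\bigr)
  &\text{if }\ell(v)=3.
\end{cases}
\]
This uses at most $2\cdot4^4+4^3=576$ colours.

\subsection{Excluding Repetitive Paths}

Suppose that $P=v_1,\dots,v_{2k}$ is a repetitive path. Call $v_i$ and $v_{i+k}$
\emph{partners}. We obtain a contradiction by finding a vertex that equals its
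partner.

Partners have the same leg number. They also have the same depth, by
Lemma~\ref{Word} applied to $\lambda(v_1),\dots,\lambda(v_{2k})$. Only $r$ has depth
$0$, so we may assume that $P$ avoids $r$. Let $(C;A_1,A_2,A_3)$ be the last region
of the recursion whose interior contains $P$. Let $p$ be its counter, and let
$Y_s,C_s,R_s$ be the pieces into which it was split. By (R1), no edge joins two of
$C_1,C_2,C_3$, so $P$ meets $Y$. Consider three subsequences of $P$:
\begin{itemize}
\item $P_1$ is the whole of $P$;
\item $P_2$ consists of the vertices with $\mu_1=p_1$;
\item $P_3$ consists of the vertices with $\mu_1=p_1$, $\mu_2=p_2$ and $\ell\neq3$.
\end{itemize}

\begin{claim}
For each\/ $j\in\{1,2,3\}$, the values of\/ $\mu_j$ at consecutive vertices of\/
$P_j$ differ by at most\/ $1$.
\end{claim}

\begin{proof}
Let $u$ and $v$ be consecutive in $P_j$, in either order, with
$\mu_j(u)<\mu_j(v)$. Let $(C';A'_1,A'_2,A'_3)$ be the region whose splitting
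labelled $v$. Its counter is $\mu(v)$, so $u\notin C'$ by (I1). Follow $P$ from $v$
towards $u$, and let $x$ be the first vertex outside $C'$. By (R1), $x\in A'_s$ for
some $s$.

If $s<j$, then (I2) gives $\mu_s(x)=\mu_s(v)-1=p_s-1$, which contradicts (I1) since
$x\in C$. So $s\geq j$. Now (I2) gives $\mu_i(x)=\mu_i(v)=p_i$ for all $i<j$, and
also $\ell(x)\neq3$ if $j=3$. Thus $x$ belongs to $P_j$, and therefore $x=u$.
Finally, (I2) gives $\mu_j(u)\geq\mu_j(v)-1$.
\end{proof}

If $P_j$ contains the partner of each of its vertices, then its second half lists
the partners of its first half, in order. In that case, the Claim and
Lemma~\ref{Word} show that partners in $P_j$ have the same value of $\mu_j$. This
applies to $P_1$, so partners agree in $\mu_1$. Hence it applies to $P_2$, so
partners in $P_2$ agree in $\mu_2$. Hence it applies to $P_3$, so partners in $P_3$
agree in $\mu_3$.

Choose a vertex $v$ of $P$ in $Y$, taking $v\in Y_1\cup Y_2$ if possible, and let
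$v'$ be its partner. Since $\mu(v)=p$, we have $\mu_1(v')=p_1$ and
$\mu_2(v')=p_2$. So $v'\notin C_1\cup C_2$ by (I1). We check that $v'\notin C_3$ as
well. If $v\in Y_1\cup Y_2$, then $v$ is in $P_3$, so $\mu_3(v')=p_3$ and (I1)
applies. Otherwise $P$ avoids $Y_1\cup Y_2$, and thus avoids all three sides of
$R_3$. As $v\notin C_3$, condition (R1) then shows that $P$ never enters $C_3$.

Hence $v$ and $v'$ both lie in $Y$. They have the same leg number, so they lie on
the same vertical path. They have the same depth, so $v=v'$. This contradiction
proves Theorem~\ref{Main}.\qed

\medskip
The vertices of $P$ were assumed distinct only to obtain the contradiction. The
same argument therefore finds a term equal to its partner in every repetitively
coloured walk, even one that may pause at a vertex. So $\phi$ is also
\emph{strongly nonrepetitive} in the sense of~\cite{DEJWW}.

\end{document}
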